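# Nonparametric estimation over shrinking neighborhoods: exact constants and simultaneous adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Low (2005) determined the order of the cost of superefficiency over Hölder classes when risk is averaged over a neighborhood of a point. We determine this cost with its exact constant, for every neighborhood size, and attain it with one estimator for all neighborhoods at once.

We then solve the corresponding adaptation problem. A single wavelet estimator attains the best possible asymptotic constant for every smoothness index, every radius and every sequence of intervals. In particular, the factor $\log\log n$ in the known bound for simultaneous adaptation is unnecessary.

## 1. Introduction

How much can be gained at one function without losing elsewhere depends on how locally the error is measured. Consider the Gaussian process

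$$Z(t)=\int_0^t f(x)\,dx+n^{-1/2}B(t),\qquad 0\le t\le 1,\tag{1}$$

where $B$ is a standard Brownian motion. For $\alpha>0$, let $k$ be the greatest integer less than $\alpha$ and let

$$F(\alpha,M)=\{f:|f^{(k)}(x)-f^{(k)}(y)|\le M|x-y|^{\alpha-k}\ \text{for all }x,y\}.$$

For a closed interval $I\subset[0,1]$ put

$$\|g\|_I^2=\frac1{|I|}\int_I g^2,\qquad R(\hat f,f;I)=E_f\|\hat f-f\|_I^2,$$

with $\|g\|_I=|g(x)|$ when $I=\{x\}$.

Cai and Low (2005) introduced this risk with $I=[x_0-c_n,x_0+c_n]$. Their Theorem 1 gives, up to constants, the smallest maximum risk compatible with a prescribed degree of superefficiency. Their Theorem 3 gives rate optimal adaptation for a given neighborhood. The estimators in both theorems use the neighborhood. Their Theorem 4 treats the BlockJS estimator of Cai (1999), which does not, and its bound loses a factor $\log\log n$ for intermediate neighborhoods. To our knowledge these are still the best results for such neighborhoods.

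Exact constants are known at the two ends of the scale. For pointwise adaptation see Lepski and Spokoiny (1997), Tsybakov (1998) and Klemelä and Tsybakov (2001). For global adaptation over Sobolev and Besov bodies see Efromovich and Pinsker (1984) and Zhang (2005). Rates for several losses at once are studied by Cai, Low and Zhao (2007) and Schmidt-Hieber (2013).

In Section 2 we show that the exact cost of superefficiency is the larger of two quantities: the asymptotic global minimax risk and the squared size of the largest undetectable perturbation. This also yields a lower bound for adaptation. Section 3 constructs an estimator, and Section 4 states that it attains this bound, including the constant, for all $\alpha$, $M$ and $I$ simultaneously. Section 5 discusses the results and Section 6 contains the proofs.

## 2. Superefficiency and adaptation

Throughout we write

$$\rho=\rho(\alpha)=\frac{2\alpha}{2\alpha+1},\qquad h=(M^2n)^{-1/(2\alpha+1)},\qquad v=\frac1{nh},\qquad T=\frac{|I|}{h}.$$

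Thus $h$ is the usual bandwidth, $v\asymp n^{-\rho}$ is the minimax rate, and $T$ has the order of the quantity $d_n$ of Cai and Low.

### 2.1. Superefficiency

Let $\mathcal R(\alpha,\nu)$ be the minimax integrated squared error over $F(\alpha,\nu)$ in (1) with $n=1$, and set

$$K_\alpha=\inf_{\nu>0}\nu^{-2/(2\alpha+1)}\mathcal R(\alpha,\nu).$$

A subadditivity argument (Lemma 4) shows that $0<K_\alpha<\infty$ and that the global minimax risk is asymptotic to $K_\alpha v$.

For a prior $\pi$, let $P_\pi$ be the marginal law of $Z$. For $f_0\in F(\alpha,M)$ define

$$D_n(f_0;I,L)=\sup_\pi\ \min_{f\in\operatorname{supp}\pi}\|f-f_0\|_I^2,$$

where $\pi$ ranges over finitely supported priors on $F(\alpha,M)$ with Kullback–Leibler divergence $\mathrm{KL}(P_\pi\|P_{f_0})\le L$. Our benchmark is

$$\Psi_n(f_0;I,L)=\max\{K_\alpha v,\ D_n(f_0;I,L)\}.$$

**Theorem 1.** *Let $f_0\in F(\alpha,M')$ with $M'<M$, and suppose that $L=\log B_n\to\infty$ and $L/n\to0$.*

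(i) *For any intervals $I_n$ and any estimators with $R(\hat f_n,f_0;I_n)=O(v/B_n)$,*

$$\liminf_{n\to\infty}\ \sup_{f\in F(\alpha,M)}\frac{R(\hat f_n,f;I_n)}{\Psi_n(f_0;I_n,L)}\ge1.$$

(ii) *There are estimators with $\sup_xE_{f_0}(\hat f_n(x)-f_0(x))^2\le v/B_n$ for large $n$ and*

$$\limsup_{n\to\infty}\ \sup_{I\subset[0,1]}\ \sup_{f\in F(\alpha,M)}\frac{R(\hat f_n,f;I)}{\Psi_n(f_0;I,L)}\le1.$$

*Moreover, uniformly in $I$,*

$$\Psi_n(f_0;I,L)\asymp v\mu,\qquad \mu=1+\min\{L^\rho,\ L/T\}.\tag{2}$$

The hypotheses on $f_0$ and $B_n$ are those of Cai and Low's Theorem 1, and (2) contains its three rates. To evaluate the constants, let

$$\omega_\alpha(t)=\sup\Big\{\|g\|_{[0,t]}^2:\ g\in F(\alpha,1)\text{ on }\mathbb R,\ \int g^2\le2\Big\}.$$

**Theorem 2.** *Assume the conditions of Theorem 1 and write $\Psi_n=\Psi_n(f_0;I_n,L)$.*

(i) *(Small neighborhoods.) If $f_0=0$, the $I_n$ stay away from $0$ and $1$, and $T/L^{1-\rho}\to t<\infty$, then $\Psi_n\sim\omega_\alpha(t)L^\rho v$.*

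(ii) *(Intermediate neighborhoods.) If $T/L^{1-\rho}\to\infty$ and $T/L\to0$, then*

$$\Psi_n\sim\frac{2\log B_n}{n|I_n|}.$$

(iii) *(Large neighborhoods.) If $f_0=0$ and $L/T\to\tau<\infty$, then $D_n/v$ converges to a limit $S_\alpha(\tau)$ depending only on $\alpha$ and $\tau$. Hence $\Psi_n\sim\max\{K_\alpha,S_\alpha(\tau)\}v$. The function $S_\alpha$ is continuous, concave and strictly increasing, with $S_\alpha(0)=0$ and $S_\alpha(\tau)\ge2\tau$.*

The risk in case (ii) does not involve $\alpha$, $M$ or $f_0$. In case (i), $\omega_\alpha(0)$ is the familiar optimal recovery constant. For $\alpha\le1$ it equals $\{(\alpha+1)(2\alpha+1)/(2\alpha^2)\}^{\rho}$.

### 2.2. Superefficiency in global estimation

Let $\tau_\alpha\in(0,K_\alpha/2]$ be the unique solution of $S_\alpha(\tau)=K_\alpha$. Taking $I_n=[0,1]$ above and arguing along subsequences gives a sharp threshold.

**Corollary 1.** *Let $B_n$ be as in Theorem 1. There is an estimator with maximum integrated risk $(1+o(1))K_\alpha v$ over $F(\alpha,M)$ and integrated risk $O(v/B_n)$ at $f_0=0$ if and only if*

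$$\limsup_{n\to\infty}\frac{\log B_n}{(M^2n)^{1/(2\alpha+1)}}\le\tau_\alpha .$$

Below this threshold, exponential superefficiency does not even affect the minimax constant.

### 2.3. Connection to adaptation

Fix an upper limit $\beta\in(0,\infty]$ for the smoothness, with $\rho(\infty)=1$. Call $\hat f_n$ *weakly adaptive on $I_n$* if

$$\sup_{f\in F(\alpha',1)}R(\hat f_n,f;I_n)\le n^{-\rho(\alpha')+o(1)}\qquad\text{for every }\alpha'\in(0,\beta).$$

This requirement allows arbitrary logarithmic losses. For $\alpha<\beta$ set

$$L_\alpha=(\rho(\beta)-\rho(\alpha))\log n,\qquad \Psi_n^*(I)=\sup_p\Psi_n(p;I,L_\alpha),$$

where $p$ ranges over the polynomials in $F(\alpha,M)$ of degree at most $\alpha$. If $\alpha$ is not an integer, adding such a polynomial leaves the class unchanged, so $\Psi_n^*(I)=\Psi_n(0;I,L_\alpha)$.

**Theorem 3.** *If $\hat f_n$ is weakly adaptive on $I_n$, then for all $0<\alpha<\beta$ and $M>0$,*

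$$\liminf_{n\to\infty}\ \sup_{f\in F(\alpha,M)}\frac{R(\hat f_n,f;I_n)}{\Psi_n^*(I_n)}\ge1 .$$

## 3. Adaptive estimation

The estimator multiplies a pilot estimate of each wavelet coefficient by a weight. The pilot supplies the constant $K_\alpha$, and tests determine the weights. The weights vary slowly in both level and location, so that on any one neighborhood they act like a single decision.

### 3.1. Wavelets and a pilot estimator

Put

$$N=\log n,\quad q=\lceil\log N\rceil,\quad \Delta=q^2,\quad W=q^6,\quad b=q^{20},\quad H=q^2N^{3/5},$$

$$J_0=\lceil(1-\rho(\beta))\log_2n+\sqrt N\rceil,\qquad J=\lceil\log_2n\rceil .$$

For each $r$, Cohen, Daubechies and Vial (1993) give an orthonormal basis of $L^2[0,1]$ consisting of scaling functions at a level $j_0$ and wavelets $\psi_\lambda$, where $\lambda=(j,l)$, $j\ge j_0$ and $1\le l\le2^j$. The wavelets are orthogonal to polynomials of degree at most $r$. For some $\Gamma_r\ge2^{j_0}$, each basis function at level $j$ is supported within $\Gamma_r2^{-j}$ of $x_\lambda=l2^{-j}$ and has $i$th derivative bounded by $\Gamma_r2^{j(i+1/2)}$ for $i\le r$. We use the largest $r\le q$ with $\Gamma_r\le\log q$, so that $r\to\infty$.

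Normalize the coefficients as $\theta_\lambda=\sqrt n\int f\psi_\lambda$. We then observe $y_\lambda=\theta_\lambda+z_\lambda$ with independent standard normal $z_\lambda$. Write $[a]=n^{-1/2}\sum a_\lambda\psi_\lambda$. A subscript restricts the sum to a level or to an index set.

A *rule* $\delta$ is an estimator for (1) with $n=1$. The *cell estimator* $u_{\delta,m}$ divides $[0,1]$ into $m$ equal cells, rescales each to unit length and unit noise, and applies $\delta$ there. Lemma 4 supplies a fixed sequence of rules $\delta_1,\delta_2,\dots$.

Following the splitting device of Nemirovski (2000), take an independent Brownian motion $\tilde B$ and form the independent processes

$$Z'=Z+q^{-1}n^{-1/2}\tilde B,\qquad Z''=Z-qn^{-1/2}\tilde B.$$

Call their coefficients $y'$ and $y''$. The *candidates* are $0$, $y'$, and the coefficient sequences of the estimators $u_{\delta_i,m}$ computed from $Z'$, where $i\le q$ and $m=\lceil(1+1/q)^t\rceil\le n$ for $t=1,2,\dots$. There are at most $N^2$ candidates.

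Divide each level $J_0<j\le J$ into blocks of between $b$ and $2b$ consecutive indices. On a block $B$, the pilot $\tilde\theta_B$ is the candidate $u$ that minimizes

$$\|y''_B-u_B\|^2+q^{12}\,1\{u\text{ is not the zero candidate}\}.$$

### 3.2. Tests and weights

In a Gaussian model with unit noise, call a set $G$ of means *$\ell$-separated* if every finitely supported prior on $G$ gives a mixture with divergence at least $\ell$ from pure noise. Lemma 1 associates a log likelihood ratio $\Phi_G$ with such a set.

For $\lambda=(j,l)$ with $J_0<j\le J$, define

$$B_\lambda=\{(j,l'):|l'-l|\le N\},\qquad U_\lambda=\{x\in[0,1]:|x-x_\lambda|\le N^{6/5}2^{-j}\},$$

$$Q_\lambda=\{\lambda':|j'-j|\le\Delta,\ \operatorname{supp}\psi_{\lambda'}\cap U_\lambda\ne\varnothing\},\qquad \ell_j=(j-J_0)\log2+N^{4/5}.$$

Call $\lambda$ *active* if one of the following tests rejects.

1. The block test rejects if $\|y_{B_\lambda}\|>10\sqrt N$.

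2. There is one likelihood ratio test for each integer $0\le k'\le r$, each $M_1\in N^{-1}\{1,\dots,\lceil N^2\rceil\}$, each $s\in 2^j(nN)^{-1}\{1,\dots,\lceil N^3\rceil\}$, and each interval $I'\subset U_\lambda$ with endpoints in $2^{-j-2\Delta}\mathbb Z$. With $Q=Q_\lambda$ and $k'<\alpha'\le k'+1$, put
$$G_{\alpha'}=\{\theta_Q(f):f\in F(\alpha',M_1),\ \|\theta_Q\|\le H,\ \|[\theta]_Q\|_{I'}^2\ge s\}.$$
Let $G$ be the union of those $G_{\alpha'}$ that are $(\ell_j+N^{9/10})$-separated. These sets are nested, so $G$ is also $(\ell_j+N^{9/10})$-separated. The test rejects if $G$ is nonempty and $\Phi_G(y_Q)>\ell_j$.

Each index carries $2^{O(\Delta)}$ tests. Define the weights

$$\chi_\lambda=\min\Big\{1,\ \max_{\lambda'\text{ active}}\Big(2-\frac{|j-j'|}{W}-2^{j'-3W}|x_\lambda-x_{\lambda'}|\Big)_+\Big\},\tag{3}$$

where an empty maximum is zero. Estimate $\theta_\lambda$ by $\chi_\lambda\tilde\theta_\lambda$ for $J_0<j\le J$ and by zero for $j>J$. Keep all coarser empirical coefficients, including the scaling coefficients. Let $\hat f_n^*$ be the conditional expectation, given $Z$, of the resulting function. It depends only on $Z$, $n$ and $\beta$.

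## 4. Adaptation over smoothness and neighborhoods

**Theorem 4.** *For every $0<\alpha<\beta$ and $M>0$,*

$$\limsup_{n\to\infty}\ \sup_{I\subset[0,1]}\ \sup_{f\in F(\alpha,M)}\frac{R(\hat f_n^*,f;I)}{\Psi_n^*(I)}\le1 .$$

*Also $\Psi_n^*(I)\asymp v\,[1+\min\{(\log n)^\rho,(\log n)/T\}]$ uniformly in $I$.*

In particular, $\hat f_n^*$ is weakly adaptive on every sequence of intervals. By Theorem 3, no weakly adaptive estimator has asymptotically smaller maximum risk for even one choice of $\alpha$, $M$ and $I_n$. This holds even if the competitor is designed for that choice.

**Corollary 2.** *Take $\beta=\infty$. Let $I_n=[x_0-c_n,x_0+c_n]$ with $c_n=d_nn^{-1/(2\alpha+1)}$, where $\alpha>0$ is arbitrary.*

(i) *If $d_n/(\log n)^{1/(2\alpha+1)}\to\infty$ and $d_n/\log n\to0$, then*

$$\sup_{f\in F(\alpha,M)}R(\hat f_n^*,f;I_n)\sim\frac{\log n}{(2\alpha+1)\,nc_n}.$$

(ii) *If $\liminf d_n/\log n>0$, the maximum risk is $O(n^{-\rho})$. If $d_n/\log n\to\infty$, it is asymptotic to the minimax risk on $I_n$.*

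The corresponding bound of Cai and Low (2005, Theorem 4) has an extra factor $\log\log n$ in case (i). It reaches the minimax rate only when $d_n$ is at least of order $\log n\log\log n$.

## 5. Discussion

One might expect optimal constants at different resolutions to require incompatible decisions. Theorems 1 and 4 show that they do not. The reason is that the thresholds are of order $L$, so $e^{o(L)}$ tests can be combined at no first order cost. A rejection may therefore switch on the pilot over a region much larger than the one tested.

The constants $K_\alpha$ and $S_\alpha$ are characterized by variational problems, and we do not obtain closed forms for them. The estimators use minimax rules and least favorable priors. They establish what is attainable and are not proposed as practical algorithms.

## 6. Proofs

Positive constants $C$ and $c$ may depend on $\alpha,M,M',\beta$ and on a fixed accuracy $\varepsilon$. Asymptotic inequalities are asserted for large $n$, uniformly in $f$ and $I$. Put $\gamma=\alpha-k$.

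### 6.1. Preparatory results

*Standard units* are obtained by replacing $f$ with $f(h\,\cdot)/\sqrt v$. The model then has unit noise on $\Lambda=[0,1/h]$, the class is $F(\alpha,1)$, the interval $I$ has length $T$, and risks are divided by $v$. We subtract the rescaled center $g_0$ from the data, so the drift $g$ satisfies $g_0+g\in F(\alpha,1)$.

For a random drift $g$ with finitely many values, let $\mathrm{KL}(g)$ be the divergence of the law of the data from pure noise. Let $\mathrm{MI}(g)$ be the mutual information between $g$ and the data. By sufficiency these are finite-dimensional quantities. We use the following standard facts.

- **(K1)** $\mathrm{KL}(g)=\frac12E\|g\|_2^2-\mathrm{MI}(g)$. Also $\mathrm{KL}(g)\ge E\Phi-\log E_0e^\Phi$ for every statistic $\Phi$.
- **(K2)** If $0\le\kappa\le1_U$, then $\mathrm{KL}(\kappa g)\le\mathrm{KL}(g1_U)\le\mathrm{KL}(g)$, by data processing.
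- **(K3)** For $0\le c\le1$, $\mathrm{KL}(cg)\le c^2\mathrm{KL}(g)$. This is the entropy decay form of the logarithmic Sobolev inequality of Gross (1975).
- **(K4)** If $A_1,\dots,A_m$ partition the values of $g$, then $\sum_i P(A_i)\mathrm{KL}(g\mid A_i)\le\mathrm{KL}(g)+\log m$.
- **(K5)** If $\|g\|_2\le H$, the log likelihood ratio of the mixture is $H$-Lipschitz. By (K1), $\mathrm{KL}(g)\le\mathrm{KL}(g')+H$ whenever $\|g-g'\|_2\le1$.

Convexity of the class and (K3) give

$$D_n(f_0;I,aL)\ge aD_n(f_0;I,L),\qquad 0<a\le1.\tag{4}$$

Taylor's theorem and the equivalence of norms on polynomials give the following bound. If $g\in F(\alpha,4)$ on $U$, $|U|\ge w$ and $\int_Ug^2\le w^{2\alpha+1}$, then

$$\sup_U|g^{(i)}|\le Cw^{\alpha-i},\qquad 0\le i\le k.\tag{5}$$

For any $\eta>0$, dilation gives a smooth compactly supported $\varphi\in F(\alpha,\eta)$ with $\|\varphi\|_2=1$ and $\varphi(0)\ne0$. The *bump* $\varphi_a=a^{\rho/2}\varphi(\cdot/a^{1-\rho})$ belongs to the same class and has $\|\varphi_a\|_2^2=a$.

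The first lemma uses the information projection of Csiszár (1975).

**Lemma 1.** *Let $G$ be nonempty, totally bounded, $\ell$-separated and contained in the ball of radius $H$. There is a statistic $\Phi_G$ such that, for $t\ge0$,*

$$P_g(\Phi_G>t)\le e^{H-t}\quad(\|g\|_2\le1),\qquad P_g(\Phi_G\le\ell-H-t)\le e^{-t^2/(2H^2)}\quad(g\in G).$$

*Proof.* Take a finite $1$-net in $G$. Let $\pi$ minimize the divergence among priors on the net, and put $\Phi_G=\log(dP_\pi/dP_0)$. Differentiating the divergence in the direction of a net point $g$ gives $E_g\Phi_G\ge\mathrm{KL}(P_\pi\|P_0)\ge\ell$. Since $\Phi_G$ is $H$-Lipschitz, $E_g\Phi_G\ge\ell-H$ on all of $G$. Gaussian concentration gives the second bound. The first follows from $E_0e^{\Phi_G}=1$, Markov's inequality and the Lipschitz property. ∎

**Lemma 2.** *If $g\in F(\alpha,2)$ on $U$ and $\mathrm{KL}(g)\le L$, then for $0<a\le|U|$,*

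$$E\int_Ug^2\le2L+C\sqrt{L|U|/a}+C|U|a^{2\alpha}.\tag{6}$$

*Consequently (2) holds. Its upper bound is uniform over $f_0\in F(\alpha,M)$, as is*

$$D_n(f_0;I,L)\le Cv(L/T)^{2\alpha/(4\alpha+1)},\qquad T\ge L.\tag{7}$$

*Proof.* Let $\Pi$ be the projection onto piecewise polynomials of degree $k$ on $\lceil|U|/a\rceil$ equal cells of $U$. Its rank is $d\le C|U|/a$, and $\int_U(g-\Pi g)^2\le C|U|a^{2\alpha}$. Put $x=E\|\Pi g\|_2^2$. Applying (K1) to $t/2$ times the squared norm of the projected data gives, for $0<t<1$,

$$L\ge\frac{t(x+d)}2+\frac d2\log(1-t)\ge\frac{tx}2-\frac{dt^2}{4(1-t)}.$$

Optimizing over $t$ yields $x\le2L+2\sqrt{Ld}$, which proves (6).

Now take $a=1$ and $U\supset I$ of length $\max\{T,L^{1-\rho}\}$. Some value of $g$ has $\int_Ug^2\le C(L+T)$. This gives the upper bound in (2), using (5) when $T\le L^{1-\rho}$. For (7), take $U=I$ and $a=(L/T)^{1/(4\alpha+1)}$. The lower bound in (2) follows from $K_\alpha>0$ (Lemma 4) and the point mass at the bump $\varphi_{2L}$, centered in $I$, with $\eta=1-M'/M$. ∎

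**Lemma 3.** *Let $U$ be the $A$-neighborhood of $I$ in $\Lambda$. There is a cutoff $1_I\le\kappa\le1_U$ with the following property. If $g_0$ and $g_0+g$ belong to $F(\alpha,M_1)$, where $M_1\le2$, and $\int_Ug^2\le w^{2\alpha+1}$ with $w\le A$, then*

$$g_0+\kappa g\in F\big(\alpha,\ M_1+C(w/A)^\gamma\big).$$

*If $|\Lambda|\ge A$, then $\kappa$ vanishes at distance at least $A/2$ from $I$, and $|(\kappa g)^{(k)}|\le Cw^\gamma$.*

*Proof.* If $|\Lambda|<A$, take $\kappa=1$. Otherwise choose a smooth $\kappa$ with the stated support and $|\kappa^{(i)}|\le CA^{-i}$ for $i\le k+1$. Then (5) gives $|(\kappa g)^{(k)}|\le Cw^\gamma$. This bound handles increments between points $x,y$ with $|x-y|\ge A/2$.

For closer points we may assume that both lie in $U$. Write $\partial$ for the increment between them. The increment of $g_0^{(k)}+\kappa g^{(k)}$ equals

$$\kappa(x)\,\partial(g_0+g)^{(k)}+(1-\kappa(x))\,\partial g_0^{(k)}+g^{(k)}(y)\,\partial\kappa .$$

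Its absolute value is at most $\{M_1+C(w/A)^\gamma\}|x-y|^\gamma$. Each remaining Leibniz term $\kappa^{(i)}g^{(k-i)}$, $i\ge1$, is bounded by $Cw^\gamma(w/A)$ and has derivative bounded by $Cw^{\gamma-1}(w/A)$. Its increment is therefore at most $C(w/A)|x-y|^\gamma$. ∎

**Lemma 4.** (a) *For every $n$ and $I$, the minimax risk on $I$ is at least $K_\alpha v$. For $I=[0,1]$ it is asymptotic to $K_\alpha v$, and $0<K_\alpha<\infty$.*

(b) *There is a sequence of rules $\delta_i$ with the following property. For every $\alpha$ and $\varepsilon>0$ there are $i$ and $\nu$ such that, if $m\ge m_*=\nu^{-2/(2\alpha+1)}/h$ and $m\sim m_*$, then $u=u_{\delta_i,m}$ satisfies, uniformly over $F(\alpha,M)$,*

$$|u(x)-f(x)|\le C\sqrt v\,(1+|\xi_x|),\tag{8}$$

$$E\big(\|u-f\|_I^2-(K_\alpha+\varepsilon)v\big)_+=o(v)\quad\text{as }T\to\infty.\tag{9}$$

*Here $\xi_x$ is a standard normal vector of dimension $k+1$.*

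*Proof.* (a) Work in standard units, and suppose an estimator has maximum risk $a$ on $I\subset\Lambda$. Tile a long interval $[0,m]$ by translates of $I$; if $I$ is a point, use every location. Apply the translated estimator whenever the corresponding translate of $\Lambda$ lies in $[0,m]$. On the remaining set, whose length is bounded in $m$, use polynomial fits on unit cells. Rescaling gives

$$K_\alpha m\le\mathcal R(\alpha,m^{\alpha+1/2})\le am+O(1).$$

Hence $a\ge K_\alpha$. Taking $I=\Lambda$, with $|\Lambda|$ nearly attaining the infimum that defines $K_\alpha$, also gives $\mathcal R(\alpha,m^{\alpha+1/2})/m\to K_\alpha$. The classical minimax rate $n^{-\rho}$ shows that this limit is positive and finite.

(b) Since $\mathcal R(\alpha,\nu)$ is nondecreasing in $\nu$, rational $\nu$ suffice in the definition of $K_\alpha$. For fixed $\nu$, the classes, and hence $\mathcal R(\alpha,\nu)$, are nonincreasing in $\alpha$ on each interval $(k,k+1]$. Let $\mathcal A$ consist of the positive rationals and all discontinuity points of these functions, for rational $\nu$. This set is countable. For every $\alpha$ and rational $\nu$, there are $\alpha'\in\mathcal A\cap(k,\alpha]$ with $\mathcal R(\alpha',\nu)$ arbitrarily close to $\mathcal R(\alpha,\nu)$.

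For each $\alpha'\in\mathcal A$, rational $\nu$ and rational accuracy, choose a nearly minimax rule for $F(\alpha',\nu)$. Let $\delta^0$ be the least squares polynomial of degree $k$. It satisfies $\|\delta^0-g\|_\infty\le C(1+|\xi|)$ on this class. Clip the rule pointwise to $[\delta^0-A,\delta^0+A]$. This increases the risk by at most

$$4E\big[\|\delta^0-g\|_\infty^2;\ \|\delta^0-g\|_\infty>A\big],$$

which is uniformly small for large $A$. Enumerate the clipped rules.

For $m\ge m_*$, the rescaled function on each cell lies in $F(\alpha,\nu)\subset F(\alpha',\nu)$. Clipping gives (8). The integrated losses on the cells are independent. Their means are at most $(\mathcal R(\alpha,\nu)+\varepsilon')/n$, with $\varepsilon'$ as small as we wish, and their variances are at most $C/n^2$. The interval $I$ meets at most $m|I|+2$ cells, and $m/n\sim\nu^{-2/(2\alpha+1)}v$. This proves (9). ∎

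The next proof uses the smoothing method of Liu, van Handel and Verdú (2018). It rests on a case of the reverse hypercontractive inequality of Borell (1982). For independent standard normal vectors $z,z'$, a function $0\le\phi\le1$ and $0<c<1$,

$$E\log E\big[\phi(cz+\sqrt{1-c^2}\,z')\mid z\big]\ge\frac{\log E\phi(z)}{1-c^2}.\tag{10}$$

**Lemma 5.** *Fix $0<\varepsilon<1/2$. For sufficiently large $L$, if $f_0\in F(\alpha,M)$ and $R(\hat f,f_0;I)\le ve^{-(1-\varepsilon/2)L}$, then*

$$\sup_{f\in F(\alpha,M)}R(\hat f,f;I)\ge(1-2\varepsilon)^5\,\Psi_n(f_0;I,L).$$

*Proof.* Use standard units. By Lemma 4(a) we may assume that $D=D_n/v\ge K_\alpha$. By (4), there is a random drift with $\mathrm{KL}(g)\le(1-\varepsilon)L$ whose values all satisfy $\|g\|_I^2\ge s=(1-\varepsilon)^2D$.

Consider the test that rejects when $\|\hat g\|_I>\varepsilon\sqrt s$. Let $\phi(y)$ be its conditional rejection probability given the projection $y$ of the data on the span of the values of $g$. Markov's inequality gives $E_0\phi\le Ce^{-(1-\varepsilon/2)L}$.

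Suppose the conclusion fails, and put $c=1-\varepsilon$. Each drift $cg$ is admissible, and under it acceptance forces a loss of at least $(1-2\varepsilon)^2s$. Therefore $E_{cg}\phi\ge\varepsilon$.

Set $\bar\phi(y)=E\phi(cy+\sqrt{1-c^2}\,z')$. Then $E_0\bar\phi=E_0\phi$. Applying (10) to $\phi(cg+\cdot)$ gives $E_g\log\bar\phi\ge\varepsilon^{-1}\log\varepsilon$. Now (K1) with $\Phi=\log\bar\phi$ yields $\mathrm{KL}(g)\ge(1-\varepsilon/2)L-C$, a contradiction for large $L$. ∎

The last lemma is a penalized selection bound of the usual kind.

**Lemma 6.** *For every pilot block $B$,*

$$\|\tilde\theta_B-\theta_B\|^2\le\Big(1+\frac3q\Big)\min\Big\{\|\theta_B\|^2,\ \min_u\|u_B-\theta_B\|^2+2q^{12}\Big\}+\zeta_B,\tag{11}$$

*where $u$ ranges over the candidates, $\zeta_B\ge0$, $E\zeta_B\le e^{-q^8}$ and $E[\zeta_B;\zeta_B>N^2]\le n^{-2}$.*

*Proof.* Condition on $Z'$ and write $y''_B=\theta_B+\sqrt{1+q^2}\,z''$. Let $\xi$ be the largest value of $|\langle z'',u_B-u'_B\rangle|/\|u_B-u'_B\|$ over pairs of candidates that differ on $B$. Then $P(\xi^2>t)\le2N^4e^{-t/2}$.

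Write $\mathrm{pen}$ for the penalty. Compare the selected candidate with any candidate $u$, and apply $2xy\le x^2/q+qy^2$ twice. This gives

$$(1-1/q)\|\tilde\theta_B-\theta_B\|^2+\mathrm{pen}(\tilde\theta)\le(1+1/q)\|u_B-\theta_B\|^2+\mathrm{pen}(u)+4q^3\xi^2.$$

Unless both candidates are zero, $\mathrm{pen}(u)-\mathrm{pen}(\tilde\theta)\le2\,\mathrm{pen}(u)-q^{12}$. If both are zero, the required comparison is trivial. Thus (11) holds with $\zeta_B=2(4q^3\xi^2-q^{12})_+$. Integrating the tail bound for $\xi^2$ completes the proof. ∎

### 6.2. Proof of the main results

**Proof of Theorem 1.** Part (i) follows from Lemma 5, and (2) was proved in Lemma 2. For part (ii), fix $\varepsilon>0$ and work in standard units, writing $\Psi$ for $\Psi_n/v$. Let $\tilde g$ be the centered and rescaled estimator of Lemma 4(b). In this proof $H^2=L^{6/5}\log L$.

*Construction.* Divide $\Lambda$ by an equally spaced grid of mesh between $e^{-\sqrt L}/2$ and $e^{-\sqrt L}$. Consider each interval $I'$ with grid endpoints and length at most $2L^{11/10}$. Let $U'$ be its $L^{6/5}$-neighborhood in $\Lambda$, and let $\Pi$ be the projection of Lemma 2 on $U'$ with $a=1$. Call $I'$ *active* if either of the following occurs.

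1. The projected data have norm greater than $H/2$.
2. For some $s\in L^{-1}\{1,\dots,\lceil L^3\rceil\}$, the set
$$G=\Big\{g1_{U'}:\ g_0+g\in F(\alpha,1),\ \int_{U'}g^2\le H^2,\ \|g\|_{I'}^2\ge s\Big\}$$
is nonempty and $(L+2L^{9/10})$-separated, and $\Phi_G>L+L^{9/10}$.

These sets are totally bounded by (5). Put

$$\chi(x)=\min\Big\{1,\ \max_{I'\text{ active}}\big(2-\operatorname{dist}(x,I')/L^2\big)_+\Big\},\qquad \hat g=\chi\tilde g .$$

*Risk at the center.* At most $e^{3\sqrt L}$ tests affect a given $x$. Since $\Pi$ has rank $O(L^{6/5})$, the first test has level at most $e^{-cH^2}$. Together with Lemma 1 this gives $P_0(\chi(x)>0)\le\exp(-L-L^{9/10}/2)$. Use (8) and split at $|\xi_x|^2=8L$ to obtain

$$E_0\hat g(x)^2\le CL\,P_0(\chi(x)>0)+Ce^{-2L}\le e^{-L}.$$

*Maximum risk.* Suppose first that $T\le L^{11/10}$. Put $\chi_0=\min_I\chi$, $X=\|\tilde g-g\|_I^2$ and $V=\|g\|_I^2$. We have

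$$\hat g-g=\chi_0(\tilde g-g)-(1-\chi_0)g+(\chi-\chi_0)\tilde g,$$

and $0\le\chi-\chi_0\le L^{-9/10}1\{\chi_0<1\}$ on $I$. Hence

$$\|\hat g-g\|_I^2\le(1+o(1))\big\{\Psi+(X-K_\alpha)_++(V-\Psi)_+1\{\chi_0<1\}\big\}.\tag{12}$$

If $T\ge\sqrt L$, then (9) gives $E(X-K_\alpha)_+\le\varepsilon+o(1)$. Otherwise (8) and (2) give $EX\le C=o(\Psi)$.

For the last term in (12), choose $I'$ with endpoints nearest to those of $I$. If $I'$ is active, then $\chi_0=1$. Let $a=\int_{U'}g^2$, so that $V\le C(1+a)$ by (5). If $a>H^2$, then $\|\Pi g\|_2\ge0.9\sqrt a$. The first test then accepts with probability at most $e^{-ca}$, and the term is negligible.

Suppose instead that $a\le H^2$ and $V>(1+\varepsilon)\Psi$. Choose a grid value $s$ within $1/L$ of $(1+\varepsilon/2)\Psi$. By (5), $\|\cdot\|_I$ and $\|\cdot\|_{I'}$ differ by $o(1)$ on all admissible drifts with $\int_{U'}g^2\le H^2$. In particular $g1_{U'}\in G$.

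We claim that $G$ is $(L+2L^{9/10})$-separated. If not, it carries a prior with divergence at most $L(1+o(1))$. Apply Lemma 3 to the values of this prior, with $A=L^{6/5}/2$ and $w=H^{2(1-\rho)}=o(A)$. Since $g_0\in F(\alpha,M'/M)$, the drifts $c\kappa g$ are admissible for some $c=1-o(1)$. By (K2) and (4), this gives $D_n/v\ge(1-o(1))s>\Psi$, a contradiction.

Lemma 1 now gives $P(\chi_0<1)\le e^{-\sqrt L}$, while $V\le CH^2$. In all cases, (12) bounds the risk by $(1+\varepsilon+o(1))\Psi+\varepsilon$.

Divide a longer interval into pieces with lengths in $[L^{11/10}/2,L^{11/10}]$. By (7), $\Psi=K_\alpha$ on each piece, so averaging gives the same bound. Finally, let $\varepsilon$ decrease sufficiently slowly with $n$. ∎

**Proof of Theorem 2.** Use standard units and write $D=D_n/v$ and $w=L^{1-\rho}$.

*Case* (i). Point masses at rescaled competitors in the definition of $\omega_\alpha$ give $D\ge L^\rho\omega_\alpha(T/w)$. For the converse choose $w\ll A\ll\min\{L,1/h\}$, and let $U$ be the $A$-neighborhood of $I$. By (6), every prior allowed in the definition of $D$ has a value with $\int_Ug^2\le2L(1+o(1))$. Cut it off by Lemma 3, extend it by zero and divide by $1+o(1)$. This shows $D\le(1+o(1))L^\rho\omega_\alpha(T/w)$. The competitors in $\omega_\alpha$ are uniformly bounded and equicontinuous by (5), so $\omega_\alpha$ is continuous. Also $D\to\infty$, so $\Psi_n=D_n$ eventually.

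*Case* (ii). Inequality (6) with $U=I$ and $a=1$ gives $D\le(2+o(1))L/T$, uniformly over $f_0\in F(\alpha,M)$. The bump $\varphi_{2L}$ fits inside $I$, so $D\ge2L/T\to\infty$.

*Case* (iii). The case $\tau=0$ follows from (7). For $\tau>0$, let $S_\alpha(\tau)$ be the upper limit of $D$ as $m\to\infty$ in the problem with $\Lambda=I=[0,m]$ and $L=\tau m$. Restricting the data to $I$ and using (4) gives $\limsup D\le S_\alpha(\tau)$ in general.

For the converse, take nearly optimal random drifts $g$ along a sequence of $m$ attaining this upper limit. By (6) and (K4), we may condition on $\int g^2\le m\log m$ and still have $\mathrm{KL}(g)\le\tau m(1+o(1))$. Put $A=m^{1/(\alpha+1)}$ and $w_m=(m\log m)^{1-\rho}=o(A)$. Let $\kappa$ be the cutoff of Lemma 3 for $I_0=[A,m-A]$. Define

$$\bar g=\kappa g+\varphi_a(\cdot-m-A),\qquad a=\int(1-\kappa^2)g^2,$$

where the bump has $\eta=1$ and $\varphi_0=0$. Then $\|\bar g\|_2=\|g\|_2$, and $\bar g=g$ on $I_0$.

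We next compare divergences. On the two end intervals $[0,m]\setminus I_0$, use the projection of Lemma 2 with cells of length about one. It has rank $O(A)$ and leaves a residual of squared norm $O(A)$. The Gaussian capacity bound $\frac d2\log(1+E\|g\|_2^2/d)$ in dimension $d$ therefore shows that these intervals carry information $O(A\log m)=o(m)$. Conditional independence of the observations on disjoint sets gives

$$\mathrm{MI}(\bar g)\ge\mathrm{MI}(g1_{I_0})\ge\mathrm{MI}(g)-o(m).$$

By (K1), $\mathrm{KL}(\bar g)\le\tau m(1+o(1))$.

The function $\bar g$ is supported in $[A/2,m+3A/2]$. Its two parts are at least $A/2$ apart, and $|\bar g^{(k)}|\le Cw_m^\gamma=o(A^\gamma)$. Hence every concatenation of such functions, on blocks of length $m+2A$, belongs to $F(\alpha,1+o(1))$.

Fill $I$ with independent copies and divide by $1+o(1)$. Divergences and squared norms add over blocks. Letting $T\to\infty$ and then $m\to\infty$, and using (4), gives $\liminf D\ge S_\alpha(\tau)$.

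Filling fixed fractions of $I$ with blocks for two different values of $\tau$ proves concavity. A single bump gives $S_\alpha(\tau)\ge2\tau$, and (7) gives continuity at zero. A nondecreasing, concave and unbounded function is strictly increasing. ∎

**Proof of Theorem 3.** Fix $\varepsilon$. Every polynomial $p$ of degree at most $\alpha$ belongs to $F(\alpha',1)$ for all $\alpha'>\alpha$. Choosing $\rho(\alpha')$ close enough to $\rho(\beta)$ gives $R(\hat f_n,p;I_n)\le ve^{-(1-\varepsilon/2)L_\alpha}$ for large $n$, uniformly in $p$. Apply Lemma 5 and take the supremum over $p$. ∎

**Proof of Theorem 4.** The order of $\Psi_n^*$ follows from Lemma 2. By Jensen's inequality it suffices to study the estimator before conditioning on $Z$.

Fix $\alpha,M,\varepsilon$, and write $L=L_\alpha$ and $\Psi=\Psi_n^*(I)\asymp v\mu$. As in Theorem 1, (7) lets us assume $T\le N^{11/10}$. In this proof $C$ may also contain a fixed power of $\Gamma_r$, so $C=q^{o(1)}$. The tuning parameters leave room for such factors.

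Let $j^*=\lfloor\log_2(1/h)\rfloor$ and $t_j=2^jh$. Vanishing moments give

$$|\theta_\lambda|\le Ct_j^{-\alpha-1/2}\le C\sqrt n.\tag{13}$$

Let $\Omega$ be the event that $\|z_{B_\lambda}\|\le8\sqrt N$ for all tested $\lambda$. Gaussian concentration gives $P(\Omega^c)\le n^{-17}$. On $\Omega$, every inactive index has $\|\theta_{B_\lambda}\|\le18\sqrt N$.

We use one elementary bound repeatedly. Suppose the level $j$ indices whose wavelets meet $I$ are covered by $C(1+2^j|I|/d)$ blocks, each with $E\|a_B\|^2\le a_0$. The pointwise bound on the wavelets and orthonormality give, respectively, the two terms in

$$E\|[a]_j\|_I^2\le Cva_0\min\{t_j,\ 1/T+t_j/d\}.\tag{14}$$

The first term needs only $Ea_\lambda^2\le a_0$. Levels are combined by Minkowski's inequality.

*Step 1: coarse levels.* Lemma 6 with the candidate $y'$ gives

$$E\|\tilde\theta_B-\theta_B\|^2\le Cb\min\{1,t_j^{-2\alpha-1}\}+e^{-q^8}.\tag{15}$$

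An active index has weight one. Hence each estimated coefficient at a level $j<j^*-\Delta$ has mean squared error at most $CN$. The same holds for the scaling coefficients. By (14), these levels contribute at most $CvN2^{-\Delta}=o(v)$.

*Step 2: fine levels.* For $j>j^*+\Delta$, (11) and (13) bound the error in a coefficient by

$$C\sqrt b\,t_j^{-\alpha-1/2}+\chi_\lambda\sqrt{\zeta_B},$$

with the second term absent for $j>J$. The first terms contribute at most $Cvb2^{-2\alpha\Delta}=o(v)$. For $j\le j^*+3W$, the second terms contribute at most $v2^{O(W)}e^{-q^8}=o(v)$.

Now let $j^*+3W<j\le J$. In (3), only $2^{O(W)}$ indices $\lambda'$ can affect $\chi_\lambda$, and all have $j'>j-2W>j^*+W$. For these indices (13) gives $\|\theta_{Q_{\lambda'}}\|\le1$. Their block tests therefore accept on $\Omega$, and Lemma 1 gives

$$P(\chi_\lambda>0)\le n^{-17}+2^{O(W)}2^{J_0-j}e^{H-N^{4/5}}\le2^{J_0-j}e^{-\sqrt N}.$$

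By Lemma 6, $E\chi_\lambda^2\zeta_B\le N^22^{J_0-j}e^{-\sqrt N}+n^{-2}$. There are $O(N)$ such levels, and $2^{J_0}h\le1$. Their contribution is thus also $o(v)$.

*Step 3: the weights on the middle levels.* Choose $\lambda^*$ at level $j^*$ with $x_{\lambda^*}$ within $2^{-j^*}$ of $I$. Put $U=U_{\lambda^*}$, $Q=Q_{\lambda^*}$ and $\chi_0=\min_Q\chi_\lambda$. The set $U$ contains the $N^{6/5}h/2$-neighborhood of $I$ in $[0,1]$.

Positions in $Q$ differ by at most $C2^{\Delta-j^*}$, and only indices with $j'\le j^*+\Delta+2W$ affect their weights. Thus (3) gives

$$0\le\chi_\lambda-\chi_0\le3\Delta/W\quad(\lambda\in Q),\qquad \chi_0=1\ \text{ if some index in }Q\text{ is active}.\tag{16}$$

On $I$, the error from the middle levels is

$$\chi_0[\tilde\theta-\theta]_Q-(1-\chi_0)[\theta]_Q+[(\chi-\chi_0)\tilde\theta]_Q.\tag{17}$$

If $|a_\lambda|\le|\tilde\theta_\lambda-\theta_\lambda|$, then (14) and (15) give, for $|j-j^*|\le\Delta$,

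$$E\|[a]_j\|_I^2\le Cv\min\{bt_j,\ b,\ 1+b/T\}\le Cv\mu.\tag{18}$$

Call $f$ *quiet* if $\|\theta_{B_\lambda}\|\le18\sqrt N$ for every $\lambda\in Q$. If $f$ is not quiet, then $\chi_0=1$ on $\Omega$. If $f$ is quiet and $|a_\lambda|\le|\theta_\lambda|$, then (13) and (14) give

$$\|[a]_j\|_I^2\le Cv\min\{Nt_j,\ N/T+t_j,\ t_j^{-2\alpha}\}\le Cv\mu.\tag{19}$$

In the last term of (17), write $\tilde\theta=(\tilde\theta-\theta)+\theta$. By (16), (18) and (19), its mean square is at most $C(\Delta^2/W)^2v\mu+o(v)=o(\Psi)$. The term $o(v)$ covers $\Omega^c$, by (13).

Put $X=\|[\tilde\theta-\theta]_Q\|_I^2$ and $V=\|[\theta]_Q\|_I^2$. By convexity, the squared norm of the first two terms in (17) is at most

$$\Psi+(X-K_\alpha v)_++(V-\Psi)_+1\{\chi_0<1\}.\tag{20}$$

*Step 4: the pilot.* We show that

$$E(X-K_\alpha v)_+\le\varepsilon v+o(\Psi).\tag{21}$$

If $T\le N^{9/10}$, then (18) gives $EX\le Cvb\Delta^2=o(v\mu)$.

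Suppose $T>N^{9/10}$. By (18), the levels with $t_j\le b^{-2}$ contribute at most $Cv/b$. At each other middle level, the pilot blocks whose wavelets meet $I$ number at most $CTt_j/b$. They are supported in an interval $I^+\supset I$ with $|I^+|\le|I|+Cb^3h\sim|I|$.

For large $n$ the candidates include an estimator $u$ satisfying Lemma 4(b), because the effective sample size of $Z'$ is $n(1+o(1))$. Sum (11) over these blocks and apply Bessel's inequality to $(u-f)1_{I^+}$. The loss from these levels is then at most

$$(1+o(1))\|u-f\|_{I^+}^2+\frac{Cv}{b}\sum_jt_j\min\{bt_j^{-2\alpha-1},\ q^{12}\}+\frac1{n|I|}\sum_B\zeta_B.$$

The second term is at most $Cv(q^{12}/b)^\rho=o(v)$. The third has expectation at most $Cv2^\Delta e^{-q^8}=o(v)$. Now (9) proves (21).

*Step 5: the tests.* It remains to show that

$$(V-\Psi)_+P(\chi_0<1)\le\varepsilon\Psi+o(\Psi).\tag{22}$$

If $f$ is not quiet, this follows from (13) and $P(\Omega^c)\le n^{-17}$. So assume that $f$ is quiet and $V>(1+\varepsilon)\Psi$. By (19), $V\le C\Delta^2\Psi$. Using quietness at levels $j\le j^*$ and (13) at finer levels gives

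$$\|\theta_Q\|^2\le C\Delta N^{6/5}\le H^2.$$

Consider the test at $\lambda^*$ with $k'=k$, $M_1\in[M,M+1/N]$, $s$ within $v/N$ of $(1+\varepsilon/2)\Psi$, and $I'$ having grid endpoints nearest to those of $I$. For $\|a_Q\|\le H$, the derivative bound on the wavelets gives

$$\big|\,\|[a]_Q\|_I-\|[a]_Q\|_{I'}\big|\le CH\sqrt v\,2^{-\Delta/2}=o(\sqrt v).\tag{23}$$

Hence $\theta_Q\in G_\alpha$. If $G_\alpha$ is $(\ell_{j^*}+N^{9/10})$-separated, Lemma 1 gives $P(\chi_0<1)\le e^{-\sqrt N}$, and (22) follows.

To prove separation, suppose it fails. Since $\ell_{j^*}+N^{9/10}\sim L$, there is a finitely supported prior on $G_\alpha$ with divergence at most $L(1+o(1))$. For each of its values choose a corresponding function in $F(\alpha,M_1)$, again denoted by $f$.

Let $f_-$ be the part of $f$ at levels below $j^*-\Delta$, including the scaling part, and put $m=\lfloor\alpha\rfloor$. The scaling space reproduces polynomials, so subtracting a Taylor polynomial from $f$ and using (13) gives

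$$\|f_-^{(m+1)}\|_\infty\le C2^{(j^*-\Delta)(m+1-\alpha)}.$$

Let $p$ be the Taylor polynomial of $f_-$ of degree $m$ at $x_{\lambda^*}$, and put $g=f-p$. Taylor's theorem for $f_-$ and (13) for the fine levels give

$$\sup_U|g-[\theta]_Q|\le C\sqrt v\,\big\{N^{6(m+1)/5}2^{-\Delta(m+1-\alpha)}+2^{-\alpha\Delta}\big\}\le\sqrt v\,N^{-10}.$$

By (23), (K2) and (K5), with the divergence computed in standard units,

$$n\int_Ug^2\le(H+1)^2,\qquad \|g\|_I^2\ge(1-o(1))s,\qquad \mathrm{KL}(g1_U)\le L(1+o(1)).\tag{24}$$

We next find a common center $p_0$. If $\alpha$ is not an integer, then $g\in F(\alpha,M_1)$, and we take $p_0=0$.

If $\alpha$ is an integer, the constant $p^{(\alpha)}$ equals $f^{(\alpha)}-g^{(\alpha)}$ almost everywhere. Integrate this identity against a smooth probability density rescaled to a subinterval of $U$ of length $Nh$. Integration by parts and (24) give

$$|p^{(\alpha)}|\le M_1+C(H+1)N^{-\alpha-1/2}=M+o(1).$$

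By (K4), we may condition on $p^{(\alpha)}$ lying in one interval of length $1/N$. This costs $O(\log N)$ in divergence, so (24) remains valid. Choose $c_0\in[-M,M]$ within $o(1)$ of that interval, and put $p_0(x)=c_0x^\alpha/\alpha!$.

In both cases $p_0\in F(\alpha,M)$ and $p_0+g\in F(\alpha,M+o(1))$ for every value of $g$. Apply Lemma 3 in standard units with $A=N^{6/5}/2$ and $w=(H+1)^{2(1-\rho)}=o(A)$. For some $\eta\to0$, all the functions $(p_0+\kappa g)/(1+\eta)$ lie in $F(\alpha,M)$. Now (24), (K2) and (4) imply

$$D_n\big(p_0/(1+\eta);I,L\big)\ge(1-o(1))s>\Psi,$$

which contradicts the definition of $\Psi_n^*$. This proves separation and hence (22).

Combining Steps 1–3 with (20)–(22), the risk is at most $(1+\varepsilon+o(1))\Psi+\varepsilon v$. The estimator does not depend on $\varepsilon$, so the theorem follows. ∎

Corollary 2 follows from Theorems 3 and 4, Lemma 4(a), inequality (7) and case (ii) of Theorem 2. The upper bound in that case is uniform in the center.
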